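\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Vect}{\mathbf{Vec}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A Short Proof of the Functorial Chevalley Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

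\begin{abstract}
A matrix of rank greater than $r$ keeps this property after one of its
rows is deleted, provided that the matrix is large and the row is well
chosen. Blatter's functorial Chevalley theorem implies a statement of this
kind for the image of any polynomial map between tensor spaces that is
natural in the underlying vector space: membership can be tested on a space
of fixed dimension. We give a short, self-contained proof of his theorem,
both over the complex and over the real numbers. The proof uses
ultraproducts and needs none of the structure theory of closed subsets of
polynomial functors, not even their Noetherianity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Testing Membership on Small Spaces}

Suppose that we want to know whether a quartic form $p$ in many variables,
over $\RR$ or $\CC$, can be written as
\[
p=q_1q_2+q_3q_4
\]
with quadratic forms $q_i$. If it can, then so can every form obtained from
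$p$ by a linear substitution of the variables. A theorem of Blatter
\cite{Blatter} gives a converse: there is an integer $m$, independent of
$p$ and of the number of variables, such that it is enough to test the
substitutions by linear forms in $m$ variables. The difficulty is that the
decompositions found for different substitutions need not fit together.

We avoid fitting them together. For a form in sufficiently many variables,
we decompose its restriction to a single, well-chosen hyperplane, and we
show that this decomposition comes from a formula which also applies to the
form itself.

\subsection{The Results}

In general, the map $(q_1,\dots,q_4)\mapsto q_1q_2+q_3q_4$ is replaced by a
polynomial transformation $\alpha:Q\to P$ of polynomial functors, and its
input is confined to a subset $Y\subseteq Q$. The main theorem of
\cite{Blatter} has two parts. Over $\CC$, the image $\alpha(Y)$ is
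constructible whenever $Y$ is constructible. Over $\RR$, it is
semialgebraic whenever $Y$ is closed. Both notions include the requirement
that membership can be tested on one fixed vector space.

We prove both parts by one argument (Theorem \ref{thm:main}). If the
theorem fails, then there are tensors $p\notin\alpha(Y)$, on arbitrarily
large spaces, whose projections to hyperplanes all lie in $\alpha(Y)$. In
an ultraproduct we can write $p=\beta(r)$, where $\beta$ is a polynomial
transformation and $r$ is a \emph{regular} tuple of tensors. Regular tuples
behave like independent variables. A suitable projection to a hyperplane
turns $r$ into another regular tuple $s$. Now $\beta(s)\in\alpha(Y)$, and
because $s$ is regular, this forces $\beta$ to factor through $Y$. Hence
$p\in\alpha(Y)$ after all.

\subsection{Structure of the Paper}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:regular}
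introduces regular tuples and shows how to find them. In Section
\ref{sec:test} we prove that a polynomial transformation can be tested on a
single regular tuple, and in Section \ref{sec:main} we deduce the theorem.
We use only textbook results without proof: the decomposition into Schur
functors, Cauchy's formula, Hilbert's basis theorem, two facts on common
zeros of forms, and the classical theorems of Chevalley and
Tarski--Seidenberg.

\subsection{Related Work}

The proof in \cite{Blatter} first parameterises constructible subsets and
then runs a double induction over the source and the target of $\alpha$.
It relies on four substantial results: Draisma's Noetherianity theorem
\cite{Draisma}, the shift theorem \cite{BDES}, the parameterisation of
closed subsets \cite{Bik,BDES}, and the universality of high-strength
tensors \cite{BDDE}. We assume none of these, nor the Chevalley theorem for
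$\GL$-varieties from \cite{BDES}.

Our method comes from the proof of Stillman's conjecture by Erman, Sam and
Snowden \cite{ESS}. Lemma \ref{lem:ESS} and its proof are theirs. Lemma
\ref{lem:extend} is a tensor version of the small subalgebras of
\cite{AH,ESS}, with the notion of strength from \cite{BDDE}. Lemma
\ref{lem:onto} is a form of the universality theorem of \cite{KZ,BDDE}; in
our setting it follows from a resultant computation. Finite-dimensional
mapping spaces, and the idea of writing a tensor as the image of a generic
one, appear in \cite{Bik,BDES}. Tensors of high strength are treated as
independent variables in \cite{BBOV,BD}, in order to show that particular
tensors have no short decomposition. What we add is the passage to a
hyperplane in a minimal counterexample, and the observation that these
ideas then prove the whole theorem.

\section{Preliminaries}\label{sec:prelim}

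Throughout, $K$ is a field of characteristic $0$, and $\Vect$ is the
category of finite-dimensional $K$-vector spaces. The dual of $W\in\Vect$
is written $W^\vee$.

\subsection{Polynomial Functors}

A functor $P:\Vect\to\Vect$ is \emph{polynomial} if the maps
$\phi\mapsto P(\phi)$ are polynomial of uniformly bounded degree. Every
such $P$ is a finite direct sum of Schur functors $S^\lambda$, where
$S^\emptyset$ is the constant functor $K$
\cite[Chapter I, Appendix A]{Macdonald}. The functor $S^\lambda$ is a
direct summand of $V\mapsto V^{\otimes|\lambda|}$, so $t\cdot\id_V$ acts on
$S^\lambda(V)$ as $t^{|\lambda|}$. We write $\deg P$ for the largest
$|\lambda|$ that occurs in $P$. We call $P$ \emph{homogeneous} if only one
value of $|\lambda|$ occurs, and \emph{pure} if $S^\emptyset$ does not
occur.

Cauchy's formula \cite[Section 2.3]{Weyman} says that for all
$E,V\in\Vect$ the map
\begin{equation}\label{eq:cauchy}
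\bigoplus_\lambda S^\lambda(E)^\vee\otimes S^\lambda(V)
\to K[\Hom(V,E)],\qquad
\ell\otimes v\mapsto\big(\phi\mapsto\ell(S^\lambda(\phi)v)\big)
\end{equation}
is an isomorphism. It sends the summand for $\lambda$ to degree
$|\lambda|$. In particular, if $\dim E\geq\deg P$, then $p\in P(V)$ can be
recovered from the elements $P(\phi)p$ with $\phi\in\Hom(V,E)$.

\subsection{Subsets}

The following notions are those of \cite{Blatter}.

\begin{de}
A \emph{subset} $X\subseteq P$ is a family of sets $X(V)\subseteq P(V)$
with $P(\phi)X(V)\subseteq X(W)$ for all $\phi\in\Hom(V,W)$. It is
\emph{closed} if all $X(V)$ are Zariski-closed. It is \emph{determined by}
$U\in\Vect$ if, for all $V\in\Vect$ and $p\in P(V)$,
\[
P(\phi)p\in X(U)\text{ for all }\phi\in\Hom(V,U)
\quad\Longrightarrow\quad p\in X(V),
\]
and \emph{finitely determined} if such a $U$ exists.

For $K$ algebraically closed, $X$ is \emph{constructible} if it is finitely
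determined and all $X(V)$ are constructible. For $K$ real closed, $X$ is
\emph{semialgebraic} if it is finitely determined and all $X(V)$ are
semialgebraic.
\end{de}

\subsection{Polynomial Transformations}

A \emph{polynomial transformation} $\alpha:Q\to P$ is a family of
polynomial maps $\alpha_V:Q(V)\to P(V)$ with
$\alpha_W\circ Q(\phi)=P(\phi)\circ\alpha_V$ for all $\phi\in\Hom(V,W)$. We
usually drop the index $V$. These transformations form a vector space
$\Map(Q,P)$, and they map subsets to subsets.

\begin{re}\label{re:map}
Let $R$ be pure and $\delta\in\Map(R,Q)$. Since $\delta$ commutes with the
action of $t\cdot\id_E$, and all weights of this action on $R(E)$ are
positive, every $\delta_E$ has degree at most $\deg Q$. Moreover, if
$\dim E\geq\deg Q$, then $\delta$ can be recovered from $\delta_E$, because
$Q(\phi)\delta_V(z)=\delta_E(R(\phi)z)$ for all $\phi\in\Hom(V,E)$. So
$\Map(R,Q)$ is finite-dimensional.
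\end{re}

\subsection{Ultraproducts}

Fix a non-principal ultrafilter on $\NN$. A statement holds for
\emph{almost all} $n$ if the set of those $n$ for which it holds belongs to
the ultrafilter. The \emph{ultraproduct} of a sequence of sets consists of
the sequences of elements $a=(a_n)$, where two sequences are identified if
they agree for almost all $n$. All operations are carried out termwise. In
this way, the sequences in $K$ form a field $\bK\supseteq K$. For
$W\in\Vect$, the sequences in $W$ form the space $W\otimes_K\bK$.

In Sections \ref{sec:regular} and \ref{sec:test} we fix a sequence
$V_1,V_2,\ldots\in\Vect$ with $\dim V_n\geq n$. We write $P(\bV)$ for the
ultraproduct of the spaces $P(V_n)$; this is a vector space over $\bK$. A
sequence $\delta=(\delta_n)$ in $\Map(R,Q)$ maps $r\in R(\bV)$ to
$\delta(r):=(\delta_n(r_n))\in Q(\bV)$.

\section{Regular Tuples}\label{sec:regular}

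\subsection{Definition}

For $\lambda\neq\emptyset$, let $D_\lambda\subseteq S^\lambda(\bV)$ be the
$\bK$-span of all elements
\[
\mu(u\otimes v),\qquad u\in F(\bV),\quad v\in G(\bV),
\]
where $F$ and $G$ are homogeneous polynomial functors of positive degrees
adding up to $|\lambda|$, and $\mu:F\otimes G\to S^\lambda$ is a natural
linear map.

\begin{de}
Let $R=S^{\lambda_1}\oplus\dots\oplus S^{\lambda_k}$ be pure, where $k=0$
is allowed. A tuple $r=(r^1,\dots,r^k)\in R(\bV)$ is \emph{regular} if, for
each $\lambda$, the entries $r^i$ with $\lambda_i=\lambda$ are
$\bK$-linearly independent modulo $D_\lambda$.
\end{de}

\begin{ex}
We have $D_{(1)}=0$, and $D_{(2)}$ consists of the sequences of quadrics of
bounded rank. If $V_n$ has the basis $x_1,\dots,x_n$, then the sequence
$x_1^2+\dots+x_n^2$ is regular. It stays regular when we set $x_n=0$, since
the sequence $x_n^2$ lies in $D_{(2)}$.
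\end{ex}

\subsection{Elementary Properties}

Every tensor is a polynomial in a regular tuple, and we may prescribe the
first entries of that tuple.

\begin{lem}\label{lem:extend}
Let $r\in R(\bV)$ be regular, let $Q$ be a polynomial functor, and let
$q\in Q(\bV)$. Then there are a regular tuple
$(r,r')\in(R\oplus R')(\bV)$ and a sequence $\delta$ in
$\Map(R\oplus R',Q)$ such that $q=\delta(r,r')$.
\end{lem}

\begin{proof}
For each $\lambda\neq\emptyset$, extend the entries $r^i$ with
$\lambda_i=\lambda$ to a set $B_\lambda\subseteq S^\lambda(\bV)$ that is a
basis modulo $D_\lambda$. Call $q$ \emph{expressible} if $q=\delta(b)$ for
a sequence $\delta$ of polynomial transformations and a finite tuple $b$ of
distinct elements of the sets $B_\lambda$. Such a tuple is regular. We can
always enlarge and reorder it, so we may assume that it starts with $r$.
For the same reason, expressibility is preserved by forming $\bK$-linear
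combinations, tuples and tensor products, and by applying natural linear
maps.

We show by induction on $\deg Q$ that every $q$ is expressible. It is
enough to treat $Q=S^\lambda$. If $\lambda=\emptyset$, take the $\delta_n$
to be constant. Otherwise $q$ is a linear combination of elements of
$B_\lambda$ and of elements $\mu(u\otimes v)$, and here $u$ and $v$ are
expressible by induction.
\end{proof}

Next, regularity survives the loss of one dimension.

\begin{lem}\label{lem:project}
If $r\in R(\bV)$ is regular, then there are non-invertible maps
$\pi_n\in\End(V_n)$ such that $R(\pi)r:=(R(\pi_n)r_n)$ is regular.
\end{lem}

\begin{proof}
We only need to choose $\pi_n$ for $n>k$, where $k$ is the length of $r$.
Let $\pi_n$ be a projection onto a hyperplane of $V_n$ that contains all
vectors $r^i_n$ with $\lambda_i=(1)$. Then $\pi$ fixes the entries of
degree one. For $d\geq2$ we have
\[
\id^{\otimes d}-\pi_n^{\otimes d}
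=\sum_{j=1}^d\pi_n^{\otimes(j-1)}\otimes(\id-\pi_n)\otimes\id^{\otimes(d-j)}.
\]
Since $\id-\pi_n$ has rank one, every tensor in the image of the $j$-th
summand is, after its $j$-th factor is moved to the front, of the form
$u\otimes v$ with $u\in V_n$ and $v\in V_n^{\otimes(d-1)}$. Apply this to
$r^i_n\in S^{\lambda_i}(V_n)\subseteq V_n^{\otimes d}$, where
$d=|\lambda_i|$, and project back onto $S^{\lambda_i}$. We obtain
$r^i-S^{\lambda_i}(\pi)r^i\in D_{\lambda_i}$. So $\pi$ changes no entry of
$r$ modulo the spaces $D_\lambda$.
\end{proof}

\section{Regular Tuples as Test Points}\label{sec:test}

\subsection{Statement}

The next theorem makes precise that regular tuples behave like independent
variables.

\begin{thm}\label{thm:test}
Let $Y\subseteq Q$ be a subset, and assume that
\begin{enumerate}[label=(\alph*)]
\item $Y$ is closed, or
\item $K$ is algebraically closed and $Y$ is finitely determined.
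\end{enumerate}
Let $r\in R(\bV)$ be regular, and let $\delta$ be a sequence in $\Map(R,Q)$
with $\delta_n(r_n)\in Y(V_n)$ for almost all $n$. Then
$\im(\delta_n)\subseteq Y$ for almost all $n$.
\end{thm}

Here $\im(\delta_n)\subseteq Y$ means that $\delta_n(R(V))\subseteq Y(V)$
for all $V\in\Vect$ simultaneously.

\subsection{Proof}

For $E\in\Vect$, let $A=A(E)$ be the graded $\bK$-algebra whose part of
degree $e$ is the ultraproduct of the spaces $K[\Hom(V_n,E)]_e$. We write
$A_+$ for the ideal spanned by the parts of positive degree. The following
lemma is a case of \cite[Theorem 2.2]{ESS}. We include the argument given
there, slightly rearranged.

\begin{lem}\label{lem:ESS}
Homogeneous elements of $A_+$ that are linearly independent modulo $A_+^2$
are algebraically independent over $\bK$.
\end{lem}

\begin{proof}\leavevmode
\begin{itemize}[itemsep=0.5em]
\item Extend the given elements to a homogeneous family $(b_i)_{i\in I}$
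that is a basis of $A_+$ modulo $A_+^2$. Let $\ev:\bK[x_i:i\in I]\to A$
send $x_i$ to $b_i$, and put $\deg x_i:=\deg b_i$. By induction on the
degree, $\ev$ is surjective. We show that it is injective.

\item Differentiating along a sequence of vectors in the spaces
$\Hom(V_n,E)$ gives a $\bK$-linear derivation $\partial$ of $A$ of degree
$-1$. Since the characteristic is $0$, a homogeneous element of positive
degree that is killed by all these $\partial$ is zero. By choosing
homogeneous preimages of the $\partial b_i$, we lift each $\partial$ to a
derivation $\partial'$ of the polynomial ring, of degree $-1$, with
$\ev\circ\,\partial'=\partial\circ\ev$.

\item Suppose that $f\neq0$ is a homogeneous element of $\ker(\ev)$ of
minimal degree. Then $f$ is not constant, and $\partial'f=0$ for all
$\partial$. Let $x$ have maximal degree among the variables in $f$, and
write $f=\sum_{j=0}^mg_jx^j$, where $m\geq1$, $g_m\neq0$, and the $g_j$ do
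not involve $x$. As $\partial'$ lowers the degree of every variable,
neither $\partial'x$ nor any $\partial'g_j$ involves $x$. The coefficients
of $x^m$ and $x^{m-1}$ in $\partial'f$ therefore give
\[
\partial'g_m=0,\qquad\partial'g_{m-1}+mg_m\,\partial'x=0.
\]

\item By minimality $\ev(g_m)\neq0$, so the first equation shows that $g_m$
is a nonzero constant. The second equation then shows that
$\ev(g_{m-1}+mg_mx)=0$. Modulo $A_+^2$, this is a nontrivial linear
relation among the $b_i$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:dense}
Let $r\in R(\bV)$ be regular, let $E\in\Vect$, and let $f_n$ be polynomials
on $R(E)$ of bounded degree. Suppose that, for almost all $n$, we have
$f_n(R(\phi)r_n)=0$ for all $\phi\in\Hom(V_n,E)$. Then $f_n=0$ for almost
all $n$.
\end{lem}

\begin{proof}
For $u\in F(\bV)$ and $\ell\in F(E)^\vee$, let $\langle\ell,u\rangle\in A$
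be the sequence of polynomials $\phi\mapsto\ell(F(\phi)u_n)$. By
\eqref{eq:cauchy}, this pairing identifies $A_+$ with
$\bigoplus_{\lambda\neq\emptyset}S^\lambda(E)^\vee\otimes_KS^\lambda(\bV)$.
So $A_+^2$ is spanned by the products
\[
\langle\ell,u\rangle\langle\ell',v\rangle
=\langle\ell\otimes\ell',u\otimes v\rangle,\qquad
u\in S^\kappa(\bV),\quad v\in S^\nu(\bV),\quad\kappa,\nu\neq\emptyset.
\]
Decomposing $S^\kappa\otimes S^\nu$ into Schur functors, with projections
$\mu_j$, turns such a product into a sum of terms
$\langle\ell_j,\mu_j(u\otimes v)\rangle$. Hence
\[
A_+^2\subseteq\bigoplus_{\lambda\neq\emptyset}
S^\lambda(E)^\vee\otimes_KD_\lambda.
\]
Now consider the elements $\langle\ell,r^i\rangle$, where $1\leq i\leq k$
and $\ell$ runs through a basis of $S^{\lambda_i}(E)^\vee$. Since $r$ is
regular, they are linearly independent modulo $A_+^2$. By Lemma
\ref{lem:ESS}, they are algebraically independent. But they are the
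coordinates of the maps $\phi\mapsto R(\phi)r_n$, so the sequence $(f_n)$
is a polynomial over $\bK$ that vanishes on them. It is therefore zero.
\end{proof}

For case (b) we need two standard facts about forms of positive degree over
an algebraically closed field. First, $m$ forms in $m$ variables have a
nontrivial common zero if and only if their resultant, a polynomial in
their coefficients, vanishes \cite[Chapter 3, Section 2]{CLO}. Second, $m$
forms in $m+1$ variables always have a nontrivial common zero.

\begin{lem}\label{lem:onto}
Let $K$ be algebraically closed, let $r\in R(\bV)$ be regular, and let
$U\in\Vect$. For almost all $n$, the map $\Hom(V_n,U)\to R(U)$,
$\phi\mapsto R(\phi)r_n$, is surjective.
\end{lem}

\begin{proof}
We may assume that $R(U)\neq0$. Choose a basis $e_1,\dots,e_m$ of $R(U)$
consisting of homogeneous elements, of degrees $d_1,\dots,d_m\geq1$. Put
$E:=U^{\oplus m}$, and for $t\in K^m$ let $\sigma_t:E\to U$ be the map
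$(u_j)_j\mapsto\sum_jt_ju_j$. For $z\in R(E)$ write
\[
R(\sigma_t)z=\sum_{i=1}^mf_i^z(t)\,e_i.
\]
Then $f_i^z$ is a form of degree $d_i$ whose coefficients are linear in
$z$. The resultant $\rho(z)$ of these $m$ forms is a nonzero polynomial in
$z$. Indeed, if $\iota_j:U\to E$ are the inclusions and
$z=\sum_jR(\iota_j)e_j$, then $f_i^z=t_i^{d_i}$.

By Lemma \ref{lem:dense}, for almost all $n$ there is a map
$\psi:V_n\to E$ such that $z:=R(\psi)r_n$ satisfies $\rho(z)\neq0$. Given
$c\in K^m$, take a nontrivial common zero $(t_0,t)$ of the forms
$f_i^z(t)-c_it_0^{d_i}$. Since $\rho(z)\neq0$, we have $t_0\neq0$, and we
may scale to $t_0=1$. Then $R(\sigma_t\circ\psi)r_n=\sum_ic_ie_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]\leavevmode
\begin{itemize}[itemsep=0.5em]
\item For almost all $n$ we have, for all $E\in\Vect$ and
$\phi\in\Hom(V_n,E)$,
\begin{equation}\label{eq:orbit}
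\delta_n(R(\phi)r_n)=Q(\phi)\delta_n(r_n)\in Y(E).
\end{equation}

\item In case (a), the sets
$Z_E:=\{\gamma\in\Map(R,Q):\gamma(R(E))\subseteq Y(E)\}$ are
Zariski-closed in a finite-dimensional vector space, by Remark
\ref{re:map}. By Hilbert's basis theorem, their intersection equals the
intersection of finitely many of them. So it is enough to show, for each
fixed $E$, that $\delta_n\in Z_E$ for almost all $n$. Let $g$ be one of
finitely many equations for $Y(E)$. The polynomials $g\circ\delta_n$ on
$R(E)$ have bounded degree, again by Remark \ref{re:map}. By
\eqref{eq:orbit} and Lemma \ref{lem:dense}, almost all of them are zero, as
required.

\item In case (b), let $Y$ be determined by $U$. By \eqref{eq:orbit} and
Lemma \ref{lem:onto}, we have $\delta_n(R(U))\subseteq Y(U)$ for almost all
$n$. For such an $n$ and any $z\in R(V)$, we get
$Q(\psi)\delta_n(z)=\delta_n(R(\psi)z)\in Y(U)$ for all
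$\psi\in\Hom(V,U)$. Hence $\delta_n(z)\in Y(V)$.\qedhere
\end{itemize}
\end{proof}

\section{The Functorial Chevalley and Tarski--Seidenberg Theorems}
\label{sec:main}

\subsection{Statement}

Parts (i) and (ii) below form the main theorem of
\cite[Section 5]{Blatter}.

\begin{thm}\label{thm:main}
Let $\alpha:Q\to P$ be a polynomial transformation over a field $K$ of
characteristic $0$, and let $Y\subseteq Q$ be a subset. Assume that $Y$ is
closed, or that $K$ is algebraically closed and $Y$ is finitely determined.
Then $X:=\alpha(Y)$ is finitely determined. In particular:
\begin{enumerate}[label=(\roman*)]
\item If $K$ is algebraically closed and $Y$ is constructible, then $X$ is
constructible.
\item If $K$ is real closed and $Y$ is closed, then $X$ is semialgebraic.
\end{enumerate}
\end{thm}

\subsection{Proof}

In (i) and (ii), each $X(V)$ is constructible, respectively semialgebraic,
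by the classical theorems of Chevalley and Tarski--Seidenberg. So only the
first assertion needs a proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]\leavevmode
\begin{itemize}[itemsep=0.5em]
\item Suppose that $X$ is not finitely determined. For every $n$, choose
$V_n$ and $p_n\in P(V_n)\setminus X(V_n)$ such that
$P(\phi)p_n\in X(K^n)$ for all $\phi\in\Hom(V_n,K^n)$, with $\dim V_n$ as
small as possible. Then $\dim V_n>n$, since otherwise $\id_{V_n}$ factors
through $K^n$, which would give $p_n\in X(V_n)$. By minimality, every image
of $p_n$ in a space of smaller dimension lies in $X$. Therefore
\begin{equation}\label{eq:minimal}
P(\pi)p_n\in X(V_n)\quad\text{for all non-invertible }\pi\in\End(V_n).
\end{equation}
We apply the previous sections to this sequence $(V_n)$ and to
$p:=(p_n)\in P(\bV)$.

\item By Lemma \ref{lem:extend}, applied to the empty tuple, we have
$p=\beta(r)$ for a regular tuple $r\in R(\bV)$ and a sequence $\beta$ in
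$\Map(R,P)$. By Lemma \ref{lem:project}, there are non-invertible maps
$\pi_n$ such that $s:=R(\pi)r$ is regular. By \eqref{eq:minimal}, there are
$y_n\in Y(V_n)$ with
\[
\alpha(y)=P(\pi)p=\beta(s).
\]

\item By Lemma \ref{lem:extend} again, $y=\delta(s,s')$ for a regular tuple
$(s,s')\in(R\oplus R')(\bV)$ and a sequence $\delta$ in
$\Map(R\oplus R',Q)$. Theorem \ref{thm:test} gives
$\im(\delta_n)\subseteq Y$ for almost all $n$.

\item Let $\pr:R\oplus R'\to R$ be the projection. Almost all of the
transformations $\alpha\circ\delta_n-\beta_n\circ\pr$ vanish at
$(s_n,s_n')$. Theorem \ref{thm:test}, now for the closed subset
$\{0\}\subseteq P$, gives $\alpha\circ\delta_n=\beta_n\circ\pr$ for almost
all $n$.

\item Evaluating this identity at $(r_n,0)$, we find for almost all $n$
that
\[
p_n=\beta_n(r_n)=\alpha(\delta_n(r_n,0))\in\alpha(Y(V_n))=X(V_n).
\]
This contradicts the choice of $p_n$.\qedhere
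\end{itemize}
\end{proof}

\begin{re}
For $\alpha=\id$, the theorem says that closed subsets are finitely
determined. This recovers Draisma's Noetherianity theorem \cite{Draisma} in
characteristic $0$: the intersection of a descending chain of closed
subsets is determined by some $U$, and the chain is constant from the point
where it becomes constant in $P(U)$. Our proof gives no explicit bound on
$\dim U$.
\end{re}

\end{document}
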